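\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\td}{\,\mathrm{d}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

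\title{Sharp $L^p$ bounds for the Bessel heat kernel transform on symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the $L^p\to L^q$ norm of the heat semigroup of the Bessel operator on an
irreducible symmetric cone $\Omega\subseteq V$, for all $1\leq p\leq q\leq\infty$ and all
complex times in the tube $\Omega+iV$. The formula holds on the whole Wallach set except for
one interval of length $\frac12$, and it fails at every point of that interval. We also show
that the image of $L^p$ under the heat kernel transform lies between two Bergman spaces with
$K$-Bessel weights, and we find the optimal weights and constants. A further result is the sharp
Hausdorff--Young inequality for the Hankel transform on $\Omega$. The proofs rest on complex
hypercontractivity for Wishart measures and cover the exceptional cone.
\end{abstract}

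\section*{Introduction}

The heat semigroup on $\RR^N$ is one of the few families of operators whose norms between
Lebesgue spaces are known exactly. Weissler \cite{Wei79} and Epperson \cite{Epp89} showed that
for $p\leq q$ and complex time the $L^p\to L^q$ norm can be found by testing on Gaussians, and
Lieb \cite{Lie90} extended this to general Gaussian kernels. Imaginary time corresponds to
Beckner's sharp Hausdorff--Young inequality \cite{Bec75}.

In this paper $\RR^N$ is replaced by an irreducible symmetric cone $\Omega=G/K$ of rank $r$ in a
Euclidean Jordan algebra $V$, and the Laplacian by the Bessel operator
$B_\lambda=(e|\calB_\lambda)$. The parameter runs through the non-zero part of the Wallach set,
\[
 \calW:=\left\{\tfrac d2,\ldots,(r-1)\tfrac d2\right\}\cup(c(\Omega),\infty),
 \qquad c(\Omega):=(r-1)\tfrac d2,
\]
where $d$ is the Peirce constant. Lebesgue norms refer to the Riesz measure $m_\lambda$
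(see Section \ref{sec:Measures}). For $\lambda>c(\Omega)$ and $t>0$, M\"ollers \cite{Moe14}
expressed the kernel of $H_\lambda(t)=e^{tB_\lambda}$ by an $I$-Bessel function and proved two
mapping theorems:
\begin{itemize}
\item $H_\lambda(t)$ is a contraction of $L^p$ for $1\leq p\leq\infty$,
\item its holomorphic extension $\widetilde H_\lambda(t)$ maps $L^2$ unitarily onto a Bergman
space on the complexified cone $\Xi$, whose weight involves a $K$-Bessel function
$\omega_\lambda$.
\end{itemize}
We strengthen both. The operator $H_\lambda(t)$ is the case $\tau=te$ of a semigroup
$H_\lambda(\tau)=e^{(\tau|\calB_\lambda)}$ indexed by $\tau\in\Omega+iV$. Given a Jordan frame
$c_1,\ldots,c_r$, every such $\tau$ can be written as
\begin{equation}\label{eq:tau}
 \tau=g(t_1c_1+\cdots+t_rc_r),\qquad g\in G,\quad \det g=1,\quad \Re t_j>0.
\end{equation}
For a complex number $t$ with $\Re t>0$ put
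\begin{equation}\label{eq:C}
 C_{p,q}(t):=\sup_{a\in\CC,\ \Re a>0}\
 \frac{(p\Re a)^{1/p}}{|1+ta|\,\bigl(q\Re\frac{a}{1+ta}\bigr)^{1/q}},
\end{equation}
where a factor with exponent $1/\infty$ is read as $1$. Finally let
\[
 \calW_*:=\calW\setminus\left(c(\Omega),c(\Omega)+\tfrac12\right).
\]

\begin{thmalph}[see Theorems \ref{thm:Norm} \&\ \ref{thm:Gap}]\label{thm:A}
Let $\lambda\in\calW$. The identity
\[
 \|H_\lambda(\tau)\|_{p\to q}=\prod_{j=1}^rC_{p,q}(t_j)^\lambda
\]
holds for all $1\leq p\leq q\leq\infty$ and all $\tau\in\Omega+iV$ if and only if
$\lambda\in\calW_*$.
\end{thmalph}

For example, put $A_p:=p^{1/p}/p'^{\,1/p'}$ and $\eta:=\frac1p-\frac1q$. Then for
$\lambda\in\calW_*$
\begin{align*}
 \|H_\lambda(t)\|_{p\to q}&=\bigl(A_pA_q^{-1}(\eta/t)^\eta\bigr)^{r\lambda},
 &&t>0,\ 1<p<q<\infty,\\
 \|H_\lambda(t)\|_{1\to1}&=(|t|/\Re t)^{r\lambda},\quad
 \|H_\lambda(t)\|_{1\to\infty}=|t|^{-r\lambda},&&\Re t>0.
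\end{align*}

Next we turn to the image of $L^p$. Fix $\lambda>c(\Omega)$, $t>0$ and $1<p<\infty$. For $s>0$
let $\calF^{(s)}$ be the Hilbert space of entire functions $F$ on $V_\CC$ with
\[
 \int_\Xi|F(z)|^2e^{\frac2{pt}\Re\tr(z)}\,\omega_\lambda\Bigl(\frac zs\Bigr)
 \td\nu_\lambda(z)<\infty .
\]
Here $\nu_\lambda$ is the equivariant measure on $\Xi$, and the norm $\|\cdot\|_{(s)}$ is
normalized in \eqref{eq:snorm}. Put
\[
 s_-:=\tfrac t2\min(p,p'),\qquad s_+:=\tfrac t2\max(p,p').
\]

\begin{thmalph}[see Theorem \ref{thm:Image}]\label{thm:B}
For $\lambda\geq c(\Omega)+\frac12$ we have
$\calF^{(s_+)}\subseteq\widetilde H_\lambda(t)L^p\subseteq\calF^{(s_-)}$ and
\[
 \|\widetilde H_\lambda(t)f\|_{(s_-)}\leq\|f\|_p\leq\|\widetilde H_\lambda(t)f\|_{(s_+)}.
\]
Both inequalities are equalities for $f(x)=e^{-\tr(x)/((p-1)t)}$. For every $\lambda>c(\Omega)$
the inclusions hold if $s_+$ is increased and $s_-$ is decreased, and they fail if $s_+$ is
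decreased or $s_-$ is increased.
\end{thmalph}

For $p=2$ one has $s_\pm=t$, and the two inequalities reduce to the unitarity theorem of
\cite{Moe14}, which is an ingredient of our proof.

The third result concerns the Hankel transform, or unitary inversion operator, $\calU_\lambda$,
which diagonalizes $B_\lambda$.

\begin{thmalph}[see Theorem \ref{thm:HY}]\label{thm:C}
For $\lambda\in\calW_*$ and $1\leq p\leq2$ we have
$\|\calU_\lambda\|_{p\to p'}=A_p^{r\lambda}$.
\end{thmalph}

Some special cases were known. If $V$ has a representation on $\RR^N$ and $2r\lambda=N$, then
functions on the cone lift to $\RR^N$ (see \cite[Chapter XVI]{FK94}) and the upper bounds follow
from the Euclidean theory. This reaches only a discrete set of parameters, and none for the
exceptional cone. For $\Omega=\RR_+$, Theorem \ref{thm:C} is due to Fitouhi \cite{Fit87}. In
higher rank, Nakahama's integral formula \cite{Nak14} bounds the kernel of $\calU_\lambda$ by $1$
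for $\lambda>2c(\Omega)+1$. Interpolation then gives the Hausdorff--Young inequality with constant
$1$ in place of $A_p^{r\lambda}$. Real time is governed by logarithmic Sobolev inequalities.
These are known for gamma distributions \cite{Bak96}, and for real Wishart distributions by recent
work of Bailly, Gaunt, Ouimet, Richards and von Sachs \cite[Proposition 4.6]{BGORS26}. We are not
aware of earlier sharp results for complex time and continuous $\lambda$ on any cone of rank
$r\geq2$.

All three theorems come from Theorem \ref{thm:Hyper}, which gives the exact region of complex
hypercontractivity of the Laguerre semigroup on $\Omega$. Its proof has three steps.
\begin{itemize}
\item In rank one we carry Janson's monotone flow \cite{Jan97} over to fractional dimension.
(See \cite{IV19,QX26} for other developments of this flow.)
\item We split $B_\lambda$ into $r$ commuting operators. Each acts along the fibres of a
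projection of the cone, as a Euclidean Laplacian plus a one-variable Bessel operator. For real
symmetric matrices this splitting was found by Ahdida and Alfonsi \cite{AA13}, and related facts
are used by Wang \cite{Wan26}. The matching decomposition of the measure is Bartlett's, see
Massam and Neher \cite{MN97}.
\item The $r$ fibrations do not form a product, but their conditional expectations commute. We
show that this is enough for the tensorization argument of \cite{Bec75}.
\end{itemize}
The passage from the Laguerre semigroup to the heat semigroup then follows the Euclidean pattern
of \cite{Bec75,Wei79,Epp89}.

The discrete points of $\calW_*$ correspond to the boundary orbits of $\Omega$, so Theorems
\ref{thm:A} and \ref{thm:C} apply to the Schr\"odinger models of the minimal holomorphic
representations, including that of $E_{7(-25)}$. In Section \ref{sec:Example} we treat the Lorentz
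cone and show that there $\calW_*$ is optimal even for scalar time and for Theorem \ref{thm:C}. For
$r\geq3$ we do not know whether this is so. We also do not classify the extremal functions.

\medskip
\noindent\textbf{Notation.} $\RR_+=(0,\infty)$, and $p'$ is the exponent dual to $p$. We write
$\|f\|_p$ for the norm of $L^p=L^p(m_\lambda)$, and $\|A\|_{p\to q}$ for the supremum of
$\|Af\|_q/\|f\|_p$ over non-zero $f\in L^1\cap L^\infty$.

\section{Symmetric cones}

This section fixes the notation and derives the formulas for the action of $\calU_\lambda$ and
$H_\lambda(\tau)$ on Gaussians times polynomials. General references are \cite{FK94} and
\cite{Moe13}.

\subsection{Jordan algebras and Peirce decomposition}\label{sec:Jordan}

Let $V$ be a simple Euclidean Jordan algebra of rank $r$ with unit $e$, trace $\tr$, determinant
$\Delta$ and inner product $(x|y)=\tr(xy)$. We write $L(x)$ for multiplication by $x$ and put
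$P(x)=2L(x)^2-L(x^2)$. Let $\Omega$ be the symmetric cone of $V$, let $G$ be the identity component
of its linear automorphism group, and let $K\subseteq G$ be the stabilizer of $e$. The character
$\chi(g)=\Delta(ge)$ of $G$ is a positive power of $\det g$.

Fix a Jordan frame $c_1,\ldots,c_r$. Its Peirce spaces $V_{ij}$, $i<j$, have dimension $d$. We
identify $\CC^r$ with $\bigoplus_j\CC c_j$ and a scalar $t$ with $te$. Products, quotients and
square roots in $\CC^r$ are taken componentwise. To obtain \eqref{eq:tau}, move $\Re\tau$ to $e$
by $G$, diagonalize the imaginary part by $K$, and rescale.

For $c=c_j$ let $V=\RR c\oplus V_{1/2}\oplus V_0$ be the eigenspace decomposition of $L(c)$. Then
$V_0$ is a simple Euclidean Jordan algebra of rank $r-1$, with cone $\Omega_0$ and determinant
$\Delta_0$. We use the following facts from \cite[Sections IV.1, IV.4, VI.3]{FK94}. The map
$y\mapsto2L(y)|_{V_{1/2}}$ is a representation of $V_0$, and $L(y)V_{1/2}$ has dimension
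$d\cdot\operatorname{rank}y$. If $a=\alpha c+\beta+a_0$ with $\beta\in V_{1/2}$, $a_0\in V_0$
and $\alpha\neq0$, then
\begin{equation}\label{eq:Schur}
 P(a)c=\alpha^2c+\alpha\beta+(\beta^2)_0,\qquad
 \Delta(a)=\alpha\,\Delta_0\bigl(a_0-\alpha^{-1}(\beta^2)_0\bigr),
\end{equation}
where $(\beta^2)_0$ is the component of $\beta^2$ in $V_0$.

\subsection{Equivariant measures and Gaussians}\label{sec:Measures}

Put $\psi_a(x):=e^{-(a|x)}$. For $a\in\Omega+iV$ we call $\psi_a$ a \emph{Gaussian}. For
$\lambda\in\calW$ there is a unique positive measure $m_\lambda$ on $\overline\Omega$ with
\begin{equation}\label{eq:Riesz}
 \int\psi_a\td m_\lambda=\Delta(a)^{-\lambda},\qquad a\in\Omega+iV
\end{equation}
(see \cite[Sections VII.2, VII.3]{FK94}). It is carried by $\Omega$ if $\lambda>c(\Omega)$, and by
the elements of rank $k$ if $\lambda=k\frac d2\leq c(\Omega)$. It satisfies
$\int f\circ g\td m_\lambda=\chi(g)^{-\lambda}\int f\td m_\lambda$. The measure used in
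\cite{Moe13,Moe14} is $\mu_\lambda=2^{r\lambda}m_\lambda$.

The probability measure $\gamma_\lambda:=\psi_e\,m_\lambda$ is the \emph{Wishart measure}. For
$V=\RR$ and parameter $\kappa>0$ it is the gamma distribution
$\td\pi_\kappa(s)=\Gamma(\kappa)^{-1}s^{\kappa-1}e^{-s}\td s$. We let $\pi_0$ be the unit mass at
$0$.

Let $\calP$ be the space of complex polynomials on $V$.

\begin{lemma}\label{lem:Dense}
For $a\in\Omega+iV$ and $1\leq p<\infty$ the space $\psi_a\calP$ is dense in $L^p\cap L^2$, and
$\calP$ is dense in $L^p(\gamma_\lambda)$.
\end{lemma}

\begin{proof}
Let $h\in L^{p'}+L^2$ annihilate $\psi_a\calP$. The function
$v\mapsto\int h\psi_v\td m_\lambda$ is holomorphic on $\Omega+iV$ and vanishes to infinite order at
$a$. Hence it vanishes identically, and $h=0$. For the second claim take $a=e/p$.
\end{proof}

\subsection{Bessel operators on polynomials}

The vector-valued Bessel operator is
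$\calB_\lambda=P(\frac\partial{\partial x})x+\lambda\frac\partial{\partial x}$. Its components
$B_j:=(c_j|\calB_\lambda)$ are characterized by
\begin{equation}\label{eq:Symbol}
 B_je^{(a|x)}=\bigl((P(a)c_j|x)+\lambda(a|c_j)\bigr)e^{(a|x)} .
\end{equation}
For $t\in\CC^r$ put $B(t):=\sum_jt_jB_j$, so that $B(e)=B_\lambda$. These operators lower the
degree, so $e^{B(t)}$ is defined on $\calP$ by a finite sum.

For $z\in\CC^r$ and $f\in\calP$ put $\delta_zf(x):=f(P(z)x)$. Since $P(z)$ acts on $V_{ij}$ by
$z_iz_j$, we have $\delta_z\delta_{z'}=\delta_{zz'}$ and $\delta_{-z}=\delta_z$. If $a\in\CC^r$ and
$\alpha=p\Re a\in\RR_+^r$, then the equivariance of $m_\lambda$ gives
\begin{equation}\label{eq:Transfer}
 \|\psi_a\,\delta_{\sqrt\alpha}f\|_p=\Delta(\alpha)^{-\lambda/p}\|f\|_{L^p(\gamma_\lambda)} .
\end{equation}

\begin{lemma}\label{lem:Algebra}
\begin{enumerate}
\item The $B_j$ commute, and $e^{B(t)}\delta_z=\delta_ze^{B(tz^2)}$.
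\item For $t\in\CC$ the identity
$e^{tB_\lambda}\psi_v=\Delta(e+tv)^{-\lambda}\psi_{v(e+tv)^{-1}}$ holds in the sense of power
series in $v\in V_\CC$ with coefficients in $\calP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:Symbol} we have $B_je^{(a|x)}=X_je^{(a|x)}$, where
$X_j=\partial_{P(a)c_j}+\lambda(a|c_j)$ acts on $a\in\Omega$. The differential of
$a\mapsto a^{-1}$ is $-P(a)^{-1}$, and the gradient of $\log\Delta$ is $a^{-1}$. Therefore
\[
 X_j\bigl[\Delta(a)^{-\lambda}h(a^{-1})\bigr]=-\Delta(a)^{-\lambda}(\partial_{c_j}h)(a^{-1}).
\]
So the $X_j$ commute, and hence so do the $B_j$. The relation $B_j\delta_z=z_j^2\delta_zB_j$
follows from \eqref{eq:Symbol}, $P(P(z)a)=P(z)P(a)P(z)$ and $P(z)c_j=z_j^2c_j$.

(2) Put $v_t=v(e+tv)^{-1}$. Then $\partial_tv_t=-v_t^2$ and
$\partial_t\log\Delta(e+tv)=\tr(v_t)$. By \eqref{eq:Symbol} the right hand side solves
$\partial_tu=B_\lambda u$ with initial value $\psi_v$. Its Taylor coefficients in $v$ are
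polynomials in $(t,x)$, and the claim follows.
\end{proof}

\subsection{The unitary inversion operator and the heat operators}

The Gaussians $\psi_a$, $a\in\Omega$, span a dense subspace of $L^2$, and
$\Delta(a+b)=\Delta(a)\Delta(b)\Delta(a^{-1}+b^{-1})$. By \eqref{eq:Riesz} there is therefore a
unique unitary involution $\calU_\lambda$ of $L^2$ with
\begin{equation}\label{eq:U}
 \calU_\lambda\psi_a=\Delta(a)^{-\lambda}\psi_{a^{-1}},\qquad a\in\Omega+iV.
\end{equation}
This is the unitary inversion operator of \cite[Section 6]{Moe13}. Its kernel with respect to
$m_\lambda$ is the Bessel function $\calJ_\lambda(x,y)$, and it conjugates $B_\lambda$ to
multiplication by $-\tr(x)$. We define
\[
 H_\lambda(\tau)f:=\calU_\lambda(\psi_\tau\,\calU_\lambda f),\qquad\tau\in\overline\Omega+iV.
\]
This is a strongly continuous contraction semigroup on $L^2$, and $H_\lambda(t)=e^{tB_\lambda}$ for
scalar $t$. From \eqref{eq:U} we obtain, for $g\in G$,
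\begin{equation}\label{eq:Equiv}
 \calU_\lambda(f\circ g)=\chi(g)^{-\lambda}(\calU_\lambda f)\circ(g^*)^{-1},\qquad
 H_\lambda(\tau)(f\circ g)=(H_\lambda(g\tau)f)\circ g .
\end{equation}

\begin{lemma}\label{lem:Conj}
Let $a,t\in\CC^r$ with $\Re a_j>0$ and $\Re t_j\geq0$, and put $b=a/(1+ta)$. Then for $f\in\calP$
\begin{align}
 \calU_\lambda(\psi_af)&=\Delta(a)^{-\lambda}\,\psi_{1/a}\,\delta_{i/a}e^{B(1/a)}f,
 \label{eq:ConjU}\\
 H_\lambda(t)(\psi_af)&=\Delta(1+ta)^{-\lambda}\,\psi_b\,\delta_{1/(1+ta)}e^{B(t/(1+ta))}f.
 \label{eq:ConjH}
\end{align}
Here the powers of $\Delta$ are products of principal powers of the components.
\end{lemma}

\begin{proof}
By \eqref{eq:U},
\[
 \calU_\lambda(\psi_e\psi_v)(x)=\psi_e(x)\,\Delta(e+v)^{-\lambda}\psi_{v(e+v)^{-1}}(-x).
\]
Comparing Taylor coefficients at $v=0$ with Lemma \ref{lem:Algebra}~(2) gives \eqref{eq:ConjU} for
$a=e$. The case $a\in\RR_+^r$ follows from \eqref{eq:Equiv} with $g=P(\sqrt a)$, and the general
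case by analytic continuation.

For \eqref{eq:ConjH} apply \eqref{eq:ConjU} with $a$ and then with $1/a+t=1/b$. The resulting
operator on $\calP$ is
$\delta_{ib}e^{B(b)}\delta_{i/a}e^{B(1/a)}=\delta_{b/a}e^{B(1/a-b/a^2)}$, and
$1/a-b/a^2=t/(1+ta)$.
\end{proof}

\subsection{Bessel functions and the Segal--Bargmann transform}\label{sec:SB}

Let $\lambda>c(\Omega)$. We quote the following from \cite{Moe13} and
\cite[Sections 1.5, 1.6, 2.4]{Moe14}. For $y\in\Omega$ the $I$-Bessel function
$\calI_\lambda(z,y)=\calJ_\lambda(-z,y)$ is entire in $z\in V_\CC$. It satisfies
$\calI_\lambda(0,y)=1$, $\calI_\lambda(gz,y)=\calI_\lambda(z,g^*y)$ for $g\in G$, and
\begin{equation}\label{eq:I}
 (\calB_\lambda)_z\calI_\lambda(z,y)=y\,\calI_\lambda(z,y),\qquad
 |\calI_\lambda(z,y)|\leq Ce^{C\sqrt{|z||y|}} .
\end{equation}
For $t>0$ the holomorphic extension of $H_\lambda(t)f$ is
\begin{equation}\label{eq:Htilde}
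 \widetilde H_\lambda(t)f(z)=t^{-r\lambda}\int_\Omega e^{-\frac1t(\tr(z)+\tr(x))}
 \calI_\lambda\Bigl(\frac zt,\frac xt\Bigr)f(x)\td m_\lambda(x).
\end{equation}
By \eqref{eq:I} this integral defines an entire function for every $f\in L^p$.

Let $\Xi\subseteq V_\CC$ be the set of invertible elements. The \emph{Fock space} $\calF_\lambda$
consists of the entire functions that are square integrable on $\Xi$ for
$\omega_\lambda\td\nu_\lambda$, with the norm scaled so that $\|1\|=1$. Here $\omega_\lambda>0$ is
the $K$-Bessel density and $\nu_\lambda$ the equivariant measure of \cite{Moe14}. We only need that
$\nu_\lambda$ is homogeneous under dilations, that point evaluations on $\calF_\lambda$ are
continuous, and that
\begin{equation}\label{eq:S}
 S\varphi(z):=e^{-\frac12\tr(z)}\int_\Omega\calI_\lambda\Bigl(\frac z2,y\Bigr)\varphi(y)
 \td\gamma_\lambda(y)
\end{equation}
is a unitary map $L^2(\gamma_\lambda)\to\calF_\lambda$. The last statement is
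\cite[Theorem 5.7]{Moe13}, applied to the function $e^{-\tr(x)}\varphi(2x)$.

\section{The Laguerre semigroup}

For $z\in\CC^r$ define an operator on $\calP$ by
\[
 T_z:=e^{-B_\lambda}\delta_ze^{B_\lambda}=\delta_ze^{B(1-z^2)} .
\]
Clearly $T_zT_{z'}=T_{zz'}$. In this section we determine when $T_z$ maps $L^p(\gamma_\lambda)$ to
$L^q(\gamma_\lambda)$. Throughout, $1<p,q<\infty$.

\subsection{A necessary condition}

Put
\[
 \calE_{p,q}:=\{w\in\CC:|p-2-(q-2)w|\leq p-q|w|\},\qquad
 \Theta_w(u):=\frac{wu}{1-(1-w)u},
\]
and $N_p(\eta):=|\eta|^2+(p-2)(\Re\eta)^2$ for $\eta\in\CC$.

\begin{lemma}\label{lem:Region}
\begin{enumerate}
\item If $\zeta^2\in\calE_{p,q}$, then $|\zeta|^2\leq p/q$ and $N_q(\zeta\eta)\leq N_p(\eta)$ for
all $\eta\in\CC$.
\item If $\Re\Theta_w(u)<1/q$ whenever $\Re u<1/p$ and $(1-w)u\neq1$, then $w\in\calE_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is clear. For the second, put $w=\zeta^2$ and note that
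\[
 2\bigl(N_p(\eta)-N_q(\zeta\eta)\bigr)=(p-q|w|)|\eta|^2+\Re\bigl((p-2-(q-2)w)\eta^2\bigr).
\]

(2) Since $0\in\calE_{p,q}$ we may assume $w\neq0$. Let $D_p$ be the closed disc with centre and
radius $p/2$. For $v\neq0$ we have $\Re(1/v)<1/p$ if and only if $v\notin D_p$. Since
$1/\Theta_w(1/v)=(v-1+w)/w$, the hypothesis shows that the disc $1-w+wD_q$ lies in $D_p$, except
possibly for the point $1-w$. As $D_p$ is closed, the whole disc does. Comparing centres and radii
gives $w\in\calE_{p,q}$.
\end{proof}

\begin{proposition}\label{prop:Necessary}
Let $\lambda\in\calW$. If $T_z$ extends to a bounded operator
$L^p(\gamma_\lambda)\to L^q(\gamma_\lambda)$, then $z_j^2\in\calE_{p,q}$ for all $j$.
\end{proposition}

\begin{proof}
Put $w=z_j^2$ and $x_j=(x|c_j)$. By \eqref{eq:Riesz} the variable $x_j$ has law $\pi_\lambda$, so
$e^{ux_j}\in L^p(\gamma_\lambda)$ exactly when $\Re u<1/p$. The operators $B_i$, $i\neq j$,
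annihilate functions of $x_j$. Hence Lemma \ref{lem:Algebra}~(2) gives, for small $u$,
\[
 T_ze^{ux_j}=(1-(1-w)u)^{-\lambda}e^{\Theta_w(u)x_j}.
\]
The left hand side is holomorphic on $\Re u<1/p$ with values in $L^q(\gamma_\lambda)$. Pair both
sides with compactly supported test functions and continue along paths on which $(1-w)u\neq1$. This
shows that $e^{\Theta_w(u)x_j}\in L^q(\gamma_\lambda)$ for all such $u$. Now apply Lemma
\ref{lem:Region}~(2).
\end{proof}

\subsection{Rank one}

Let $\Lambda_\kappa:=s\partial_s^2+\kappa\partial_s$. For $\zeta\in\CC$ define the Laguerre and
Mehler operators on polynomials in one variable by
\[
 T^\kappa_\zeta f(s):=(e^{(1-\zeta^2)\Lambda_\kappa}f)(\zeta^2s),\qquad
 M_\zeta f(\xi):=(e^{\frac12(1-\zeta^2)\partial_\xi^2}f)(\zeta\xi).
\]
Thus $M_\zeta$ multiplies the Hermite polynomial of degree $k$ by $\zeta^k$.

\begin{theorem}[Epperson \cite{Epp89}, see also \cite{Jan97}]\label{thm:Epperson}
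If $p\leq q$ and $\zeta^2\in\calE_{p,q}$, then $M_\zeta$ is a contraction from $L^p$ to $L^q$ of
the standard Gaussian measure on $\RR$.
\end{theorem}

\begin{proposition}\label{prop:RankOne}
Let $p\leq q$ and $\zeta^2\in\calE_{p,q}$. If $\kappa=0$ or $\kappa\geq\frac12$, then
$\|T_\zeta^\kappa f\|_{L^q(\pi_\kappa)}\leq\|f\|_{L^p(\pi_\kappa)}$ for all polynomials $f$.
\end{proposition}

\begin{proof}
For $\kappa=0$ both sides equal $|f(0)|$. For $\kappa=\frac12$ substitute $s=\xi^2/2$ and use
Theorem \ref{thm:Epperson}. Now let $\kappa>\frac12$. Call a smooth function \emph{tame} if all its
derivatives grow at most polynomially. For tame functions the differentiations under the integral
and the integrations by parts below are justified by dominated convergence.

\emph{Step 1: two identities.} For $t>0$ let $\EE_t$ denote integration against the probability
measure on $\RR\times\RR_+$ proportional to
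$\sigma^{\kappa-3/2}e^{-(\xi^2+\sigma)/t}\td\xi\td\sigma$. Let $\EE_0$ be evaluation at the origin.
Under $\EE_1$ the variable $\xi^2+\sigma$ has law $\pi_\kappa$. For $u\in\RR$ put
\[
 X:=u+\zeta\xi,\qquad Y:=X^2+\zeta^2\sigma .
\]
For tame $h:\CC\to\RR$ let $Dh[\eta]$ and $D^2h[\eta]$ be the first and second real derivatives of
$h$ at $Y$ in the direction $\eta\in\CC$. For $\theta\in\CC$ put
\[
 \calL_\theta h:=D^2h[\theta X]+\sigma D^2h[\theta\zeta]+\kappa Dh[\theta^2].
\]
Let $A:=\frac14(\partial_u^2+\frac{2\kappa-1}u\partial_u)$, which is $\Lambda_\kappa$ in the
variable $u=\sqrt s$. We claim that for $t,u>0$
\begin{equation}\label{eq:Two}
 \partial_t\,\EE_th(Y)=\EE_t\calL_\zeta h,\qquad A\,\EE_th(Y)=\EE_t\calL_1h .
\end{equation}
Scaling and integration by parts give
$\partial_t\EE_t=\EE_t\circ(\frac14\partial_\xi^2+\Lambda_{\kappa-1/2})$, where the last operator
acts on $\sigma$. The first identity follows because
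\begin{align*}
 \tfrac14\partial_\xi^2h(Y)&=D^2h[\zeta X]+\tfrac12Dh[\zeta^2],\\
 \Lambda_{\kappa-1/2}h(Y)&=\sigma D^2h[\zeta^2]+(\kappa-\tfrac12)Dh[\zeta^2].
\end{align*}
For the second identity we compute
\[
 Ah(Y)=D^2h[X]+\kappa Dh[1]+(\kappa-\tfrac12)\frac\xi u\,Dh[\zeta].
\]
The vector field $R=\partial_\xi-2\xi\partial_\sigma$ is divergence free, annihilates
$\xi^2+\sigma$, and satisfies $RY=2u\zeta$. The integral of
$R\bigl(\sigma^{\kappa-1/2}e^{-(\xi^2+\sigma)/t}Dh[\zeta]\bigr)$ over $\RR\times\RR_+$ vanishes,
since for $\kappa>\frac12$ there is no boundary term. This says that
\[
 u\,\EE_t\bigl(\sigma D^2h[\zeta]\bigr)=(\kappa-\tfrac12)\,\EE_t\bigl(\xi Dh[\zeta]\bigr),
\]
and \eqref{eq:Two} is proved.

\emph{Step 2: a pointwise inequality.} Fix $\varepsilon>0$ and put
$\phi(v):=(|v|^2+\varepsilon)^{q/2}$ and $\rho:=p/q\leq1$. We claim that at every $v\in\CC$
\begin{equation}\label{eq:Local}
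 D^2\phi[\zeta\eta]-D^2\phi[\eta]\leq-(1-\rho)\frac{D\phi[\eta]^2}{\phi},\qquad\eta\in\CC.
\end{equation}
By rotation invariance we may take $v\geq0$. With $\vartheta=v^2/(v^2+\varepsilon)\in[0,1)$, the
left hand side minus the right hand side equals
\[
 q(v^2+\varepsilon)^{q/2-1}\Bigl(\vartheta\bigl(N_q(\zeta\eta)-N_p(\eta)\bigr)
 +(1-\vartheta)(|\zeta|^2-1)|\eta|^2\Bigr).
\]
This is non-positive by Lemma \ref{lem:Region}~(1).

\emph{Step 3: the flow.} For $0\leq t\leq1$ put $F_t:=e^{t(1-\zeta^2)\Lambda_\kappa}f$ and
\[
 \Phi(t,u):=\EE_t\,\phi(F_t(Y)),\qquad
 J(t):=\int\Phi\bigl(t,\sqrt{(1-t)s}\bigr)^\rho\td\pi_\kappa(s).
\]
The function $\Phi$ is at least $\varepsilon^{q/2}$, and it is even and tame in $u$. So $J$ is
continuous on $[0,1]$ and differentiable on $(0,1)$, with
\[
 J'(t)=\int\bigl((\partial_t-A)\Phi^\rho\bigr)\bigl(t,\sqrt{(1-t)s}\bigr)\td\pi_\kappa(s).
\]
Moreover,
\begin{equation}\label{eq:Power}
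 (\partial_t-A)\Phi^\rho=\rho\,\Phi^{\rho-1}
 \Bigl((\partial_t-A)\Phi+(1-\rho)\frac{(\partial_u\Phi)^2}{4\Phi}\Bigr).
\end{equation}
Put $\eta_1=XF_t'(Y)$ and $\eta_2=\zeta\sqrt\sigma F_t'(Y)$, and evaluate $\phi$ and its
derivatives at $F_t(Y)$. Since $F_t$ is holomorphic and $X^2+\zeta^2\sigma=Y$, the chain rule gives
\begin{align*}
 \calL_\theta(\phi\circ F_t)&=D^2\phi[\theta\eta_1]+D^2\phi[\theta\eta_2]
 +D\phi[\theta^2\Lambda_\kappa F_t(Y)],\\
 \partial_t(\phi\circ F_t)(Y)&=D\phi[(1-\zeta^2)\Lambda_\kappa F_t(Y)].
\end{align*}
When we compute $(\partial_t-A)\Phi$ by \eqref{eq:Two}, the first order terms cancel. By
\eqref{eq:Local} we obtain
\[
 (\partial_t-A)\Phi=\EE_t\sum_{k=1}^2\bigl(D^2\phi[\zeta\eta_k]-D^2\phi[\eta_k]\bigr)
 \leq-(1-\rho)\,\EE_t\frac{D\phi[\eta_1]^2}{\phi}.
\]
On the other hand $\frac12\partial_u\Phi=\EE_tD\phi[\eta_1]$, so the Cauchy--Schwarz inequality
gives $(\partial_u\Phi)^2/(4\Phi)\leq\EE_t(D\phi[\eta_1]^2/\phi)$. Hence \eqref{eq:Power} is
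non-positive, and
\[
 \Bigl(\int\phi(T^\kappa_\zeta f)\td\pi_\kappa\Bigr)^\rho=J(1)\leq J(0)
 =\int\phi(f)^\rho\td\pi_\kappa .
\]
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

For the remaining values of $\kappa$ we need only a cruder statement.

\begin{lemma}\label{lem:Small}
Let $0<\kappa<\frac12$, $p\leq q$ and $\zeta\geq0$. If $\zeta^2<\frac{p-1}{q-1}$, then
$T^\kappa_\zeta$ is bounded from $L^p(\pi_\kappa)$ to $L^q(\pi_\kappa)$.
\end{lemma}

\begin{proof}
Put $w=\zeta^2$. By the Hille--Hardy formula the kernel of $T_\zeta^\kappa$ with respect to
$\pi_\kappa$ is
\[
 k(u^2,v^2)=(1-w)^{-\kappa}e^{-\frac{w(u^2+v^2)}{1-w}}
 {}_0F_1\Bigl(\kappa;\frac{wu^2v^2}{(1-w)^2}\Bigr),\qquad u,v\geq0.
\]
Since ${}_0F_1(\kappa;y^2)\leq C(1+y)^{1/2}e^{2y}$ for $y\geq0$, we have
\[
 k(u^2,v^2)e^{-\frac{u^2}q-\frac{v^2}{p'}}\leq C(1+uv)^{1/2}e^{-Q(u,v)},\qquad
 Q=\frac{(v-\zeta u)^2}{1-w}+\frac{u^2}q-\frac{v^2}p .
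\]
The minimum of $Q$ over $u$ is $v^2\bigl(\frac1{1+(q-1)w}-\frac1p\bigr)$, so $Q$ is positive
definite. Thus $k$ has finite $L^q(L^{p'})$-norm, and H\"older's inequality gives the claim.
\end{proof}

\subsection{Fibrations of the cone}

Fix $\lambda\in\calW$ and put
\[
 \kappa:=\max(\lambda-c(\Omega),0),\qquad\ell:=2(\lambda-\kappa).
\]
Thus $\lambda\in\calW_*$ if and only if $\kappa=0$ or $\kappa\geq\frac12$.

Fix $j$, put $c=c_j$, and use the notation of Section \ref{sec:Jordan}. The parameter $\lambda$
also lies in the Wallach set of $V_0$. Let $m^0_\lambda$ and $\gamma^0_\lambda$ be the corresponding
measures on $\overline{\Omega_0}$. (For $r=1$ they are the unit mass on $V_0=0$.) Almost every $y$
has rank $k$ if $\lambda=k\frac d2\leq c(\Omega)$, and rank $r-1$ if $\lambda>c(\Omega)$. In both
cases $W_y:=L(y)V_{1/2}$ has dimension $\ell$. Define
\[
 \Psi_y(s,\xi):=\bigl(s+\tfrac12|\xi|^2\bigr)c+2y^{1/2}\xi+y,\qquad s\geq0,\ \xi\in W_y .
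\]
For $\zeta\in\CC$ write $T_{j,\zeta}$ for the operator $T_z$ with $z_j=\zeta$ and $z_i=1$ for
$i\neq j$.

\begin{proposition}\label{prop:Fibre}
\begin{enumerate}
\item Let $y$ have law $\gamma_\lambda^0$. Given $y$, let $s$ and $\xi$ be independent, with $s$ of
law $\pi_\kappa$ and $\xi$ standard Gaussian on $W_y$. Then $\Psi_y(s,\xi)$ has law
$\gamma_\lambda$.
\item For $f\in\calP$ and almost every $y$,
\begin{align*}
 (B_jf)\circ\Psi_y&=\bigl(\Lambda_\kappa+\tfrac12\nabla_\xi^2\bigr)(f\circ\Psi_y),\\
 (T_{j,\zeta}f)\circ\Psi_y&=(T_\zeta^\kappa\otimes M_\zeta^{\otimes\ell})(f\circ\Psi_y).
\end{align*}
\item Let $E_j$ be the conditional expectation, for $\gamma_\lambda$, given the $V_0$-component of
$x$. Then $E_1,\ldots,E_r$ commute and $E_1\cdots E_rf=\int f\td\gamma_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a=\alpha c+\beta+a_0\in V$ and put $\beta':=2y^{1/2}\beta\in W_y$. Since $2L$ is a
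representation of $V_0$ on $V_{1/2}$, we have $|\beta'|^2=(2y\beta|\beta)=2(\beta^2|y)$. Further,
\[
 (a|\Psi_y(s,\xi))=\alpha\bigl(s+\tfrac12|\xi|^2\bigr)+(\beta'|\xi)+(a_0|y).
\]

(1) For $a\in\Omega$, integrating over $s$ and $\xi$ shows that the expectation of
$e^{-(a-e|\Psi_y(s,\xi))}$ is
\[
 \alpha^{-\kappa-\ell/2}\int e^{(\beta^2|y)/\alpha-(a_0|y)}\td m_\lambda^0(y)
 =\alpha^{-\lambda}\Delta_0\bigl(a_0-\alpha^{-1}(\beta^2)_0\bigr)^{-\lambda}.
\]
By \eqref{eq:Schur} this is $\Delta(a)^{-\lambda}$, so the two Laplace transforms agree.

(2) The operator $\Lambda_\kappa+\frac12\nabla_\xi^2$ multiplies $e^{(a|\Psi_y)}$ by
\[
 \alpha^2s+\kappa\alpha+\tfrac\ell2\alpha+\tfrac12|\alpha\xi+\beta'|^2
 =\alpha^2\bigl(s+\tfrac12|\xi|^2\bigr)+\alpha(\beta'|\xi)+(\beta^2|y)+\lambda\alpha .
\]
By \eqref{eq:Schur} this equals $(P(a)c|\Psi_y)+\lambda(a|c)$. Comparing with \eqref{eq:Symbol} and
expanding in $a$ proves the first formula. The second follows from it, because
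$P(e+(\zeta-1)c)$ multiplies the three components of $\Psi_y$ by $\zeta^2$, $\zeta$ and $1$. This
amounts to the substitution $(s,\xi)\mapsto(\zeta^2s,\zeta\xi)$ in the polynomial $f\circ\Psi_y$.

(3) The operators $T_0^\kappa$ and $M_0$ are integration against $\pi_\kappa$ and against the
Gaussian measure. So (1) and (2) give $E_j=T_{j,0}$ on $\calP$. The $T_{j,0}$ commute, and their
product $T_0$ maps $\calP$ to the constants. The claim follows since $\calP$ is dense in
$L^1(\gamma_\lambda)$.
\end{proof}

\subsection{Complex hypercontractivity}

Minkowski's integral inequality has the following version without a product structure.

\begin{lemma}\label{lem:Tensor}
Let $E,E'$ be commuting conditional expectations on a probability space, and let
$\varrho=q/p\geq1$.
\begin{enumerate}
\item For $h\geq0$ we have
$E'[(Eh)^\varrho]\leq\bigl(E[(E'h^\varrho)^{1/\varrho}]\bigr)^\varrho$.
\item Let $T,T'$ map a subspace of $L^q$ into itself, and suppose that on this subspace
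$E|Tf|^q\leq C(E|f|^p)^\varrho$ and $E'|T'f|^q\leq C'(E'|f|^p)^\varrho$ almost everywhere. Then
$EE'|TT'f|^q\leq CC'(EE'|f|^p)^\varrho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By monotone convergence we may assume that $h$ is bounded. Put $k=Eh$ and $Z=E'k^\varrho$.
Since $E$ and $E'$ commute, $Z=E'E(k^{\varrho-1}h)=EE'(k^{\varrho-1}h)$. In particular $EZ=Z$.
H\"older's inequality for $E'$ now gives
\[
 Z\leq E\bigl[Z^{1-1/\varrho}(E'h^\varrho)^{1/\varrho}\bigr]
 =Z^{1-1/\varrho}E\bigl[(E'h^\varrho)^{1/\varrho}\bigr].
\]

(2) Using (1) with $h=|T'f|^p$ we find
\begin{align*}
 E'E|TT'f|^q&\leq CE'\bigl[(E|T'f|^p)^\varrho\bigr]\\
 &\leq C\bigl(E[(E'|T'f|^q)^{1/\varrho}]\bigr)^\varrho\leq CC'(EE'|f|^p)^\varrho .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:Hyper}
Let $1<p\leq q<\infty$ and $z\in\CC^r$.
\begin{enumerate}
\item For $\lambda\in\calW_*$ the operator $T_z$ is bounded from $L^p(\gamma_\lambda)$ to
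$L^q(\gamma_\lambda)$ if and only if $z_j^2\in\calE_{p,q}$ for all $j$. In that case its norm is
$1$.
\item For every $\lambda\in\calW$ it is bounded if $0\leq z_j<\sqrt{(p-1)/(q-1)}$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity is Proposition \ref{prop:Necessary}. Assume that all $z_j^2$ lie in $\calE_{p,q}$.
By Theorem \ref{thm:Epperson}, Proposition \ref{prop:RankOne} and Lemma \ref{lem:Tensor} for
product measures, $T^\kappa_{z_j}\otimes M_{z_j}^{\otimes\ell}$ is a contraction from $L^p$ to
$L^q$. By Proposition \ref{prop:Fibre}~(1) and (2) this gives
\[
 E_j|T_{j,z_j}f|^q\leq(E_j|f|^p)^{q/p},\qquad f\in\calP .
\]
We have $T_z=T_{1,z_1}\cdots T_{r,z_r}$, and a product of commuting conditional expectations is
again a conditional expectation. So Lemma \ref{lem:Tensor}, applied $r-1$ times, and Proposition
\ref{prop:Fibre}~(3) give $\|T_zf\|_{L^q(\gamma_\lambda)}\leq\|f\|_{L^p(\gamma_\lambda)}$. Equality
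holds for $f=1$.

(2) Here $z_j^2\in\calE_{p,q}$. The same argument applies, with Lemma \ref{lem:Small} in place of
Proposition \ref{prop:RankOne} when $0<\kappa<\frac12$.
\end{proof}

\section{The heat kernel transform}

We now conjugate $T_z$ by Gaussians to obtain the results stated in the introduction.

\subsection{Exact norms}

Write $R_{p,q,t}(a)$ for the quotient in \eqref{eq:C}.

\begin{lemma}\label{lem:Max}
Let $t\in\CC$ with $\Re t>0$.
\begin{enumerate}
\item $C_{1,1}(t)=C_{\infty,\infty}(t)=|t|/\Re t$ and $C_{1,\infty}(t)=1/|t|$.
\item $\log C_{p,q}(t)-\frac1p\log p+\frac1q\log q$ is a finite convex function of
$(\frac1p,\frac1q)$ on the triangle $0\leq\frac1q\leq\frac1p\leq1$.
\item For $1<p<q<\infty$ the supremum in \eqref{eq:C} is attained. If $a$ is any critical point of
$R_{p,q,t}$ and
\[
 b=\frac a{1+ta},\qquad\alpha=p\Re a,\qquad\beta=q\Re b,\qquad w=\frac\alpha{\beta(1+ta)^2},
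\]
then $\frac{\alpha t}{1+ta}=1-w$ and $w\in\calE_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The values of $C_{\infty,\infty}$ and $C_{1,\infty}$ follow from $|1+ta|=|t||a+1/t|$. With
$v=1/a$ we have
\[
 R_{1,1,t}(a)=\frac{\Re v\,|v+t|}{|v|\Re(v+t)}\leq\frac{\Re v+|t|}{\Re v+\Re t}
 \leq\frac{|t|}{\Re t},
\]
and the bound is approached as $v\downarrow0$.

(2) The function is a supremum of affine functions, and it is finite at the three vertices.

(3) Up to a constant, $R_{p,q,t}(a)$ equals
\[
 (\Re a)^{1/p}(\Re a+|a|^2\Re t)^{-1/q}|1+ta|^{2/q-1},
\]
and $|1+ta|$ is comparable to $1+|a|$ on $\Re a>0$. So it is $O(|a|^{1/p-1})$ at infinity and
$O((\Re a)^{1/p-1/q})$ on bounded sets. Hence the supremum is attained. The Wirtinger derivative
satisfies
\[
 2\alpha\,\partial_a\log R_{p,q,t}=1-w-\frac{\alpha t}{1+ta},
\]
which gives the stated identity at a critical point.

Now let $\Re u<1/p$. Then $\tilde a=a-\alpha u$ has positive real part, and hence so has
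$\tilde b=(t+1/\tilde a)^{-1}$. Since $1+t\tilde a=(1+ta)(1-(1-w)u)$, we get
\[
 b-\tilde b=\frac{\alpha u}{(1+ta)(1+t\tilde a)}=\beta\,\Theta_w(u).
\]
Thus $\Re\Theta_w(u)<\Re b/\beta=1/q$, and Lemma \ref{lem:Region}~(2) applies.
\end{proof}

\begin{theorem}\label{thm:Norm}
Let $\lambda\in\calW_*$ and $1\leq p\leq q\leq\infty$, and write $\tau\in\Omega+iV$ as in
\eqref{eq:tau}. Then
\[
 \|H_\lambda(\tau)\|_{p\to q}=\prod_{j=1}^rC_{p,q}(t_j)^\lambda .
\]
The norm is approached by Gaussians, and for $1<p<q<\infty$ it is attained by one.
\end{theorem}

\begin{proof}
By \eqref{eq:Equiv} we may assume $\tau=t\in\CC^r$. For $a\in\CC^r$ with $\Re a_j>0$, formulas
\eqref{eq:ConjH} and \eqref{eq:Riesz} give
\[
 \|H_\lambda(t)\psi_a\|_q=\prod_jR_{p,q,t_j}(a_j)^\lambda\,\|\psi_a\|_p .
\]
This proves the lower bound.

For the upper bound, first let $1<p<q<\infty$. Let $a_j$ be a maximum point of $R_{p,q,t_j}$, define
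$b,\alpha,\beta\in\CC^r$ componentwise as in Lemma \ref{lem:Max}~(3), and put
$z=\sqrt{\alpha/\beta}\,/(1+ta)$. Then $z_j^2\in\calE_{p,q}$ and $\alpha t/(1+ta)=1-z^2$. By
\eqref{eq:ConjH} and Lemma \ref{lem:Algebra}~(1),
\[
 H_\lambda(t)(\psi_a\,\delta_{\sqrt\alpha}f)
 =\Delta(1+ta)^{-\lambda}\,\psi_b\,\delta_{\sqrt\beta}\,T_zf,\qquad f\in\calP.
\]
Hence \eqref{eq:Transfer} and Theorem \ref{thm:Hyper} show that
\[
 \|H_\lambda(t)h\|_q\leq\prod_jR_{p,q,t_j}(a_j)^\lambda\,\|h\|_p,\qquad h\in\psi_a\calP .
\]
By Lemma \ref{lem:Dense}, the $L^2$-continuity of $H_\lambda(t)$ and Fatou's lemma, this extends to
all $h\in L^p\cap L^2$.

The other exponents form the boundary of the triangle in Lemma \ref{lem:Max}~(2). Approach such a
point by interior points $(1/p_k,1/q_k)$ along a segment. Convexity gives
$\limsup_kC_{p_k,q_k}(t_j)\leq C_{p,q}(t_j)$. For $h\in L^1\cap L^\infty$ we have
$\|h\|_{p_k}\to\|h\|_p$ and $\|H_\lambda(t)h\|_q\leq\liminf_k\|H_\lambda(t)h\|_{q_k}$. So the upper
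bound passes to the limit.
\end{proof}

\begin{remark}
The proof of the upper bound works for any critical point, so every critical point of $R_{p,q,t}$
is a maximum. For $t>0$ and $\eta=\frac1p-\frac1q$ the point $a=\eta p'/t$ is critical. This gives
$C_{p,q}(t)=A_pA_q^{-1}(\eta/t)^\eta$. Lemma \ref{lem:Max} also gives $C_{p,p}(t)\leq1$ for $t>0$,
which recovers the contractivity proved in \cite{Moe14}.
\end{remark}

\subsection{The excluded interval}

\begin{theorem}\label{thm:Gap}
Let $c(\Omega)<\lambda<c(\Omega)+\frac12$, and let $t\in\CC\setminus\RR$ with $\Re t>0$. Then for
all small $\varepsilon>0$
\[
 \|H_\lambda(tc_1+\varepsilon(e-c_1))\|_{1\to1}>\Bigl(\frac{|t|}{\Re t}\Bigr)^\lambda
 =C_{1,1}(t)^\lambda\,C_{1,1}(\varepsilon)^{(r-1)\lambda}.
\]
\end{theorem}

\begin{proof}
Here $0<\kappa<\frac12$ and $\lambda=\kappa+\frac\ell2$. By strong continuity on $L^2$ and Fatou's
lemma it suffices to show that $\|H_\lambda(tc_1)\|_{1\to1}\geq(|t|/\Re t)^{(\ell+1)/2}$.

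Take $j=1$ in Proposition \ref{prop:Fibre}. The map $(s,\xi,y)\mapsto\Psi_y(s,\xi)$ is injective on
$\RR_+\times V_{1/2}\times\Omega_0$, and $\tr\Psi_y(s,\xi)=s+\frac12|\xi|^2+\tr(y)$. So it
identifies $m_\lambda$ with a multiple of $s^{\kappa-1}\td s\td\xi\td m_\lambda^0(y)$. Under this
identification
\[
 H_\lambda(tc_1)=e^{t\Lambda_\kappa}\otimes e^{\frac t2\nabla_\xi^2}\otimes1,
\]
where $e^{t\Lambda_\kappa}$ is the operator $H_\kappa(t)$ of the cone $\RR_+$. Indeed, by
\eqref{eq:ConjH} for $\Omega$ and for $\RR_+$, its classical analogue on $\RR^\ell$, and
Proposition \ref{prop:Fibre}~(2), both sides map $\psi_ef$, $f\in\calP$, to
\[
 (1+t)^{-\lambda}e^{-\frac{s+|\xi|^2/2}{1+t}-\tr(y)}
 \Bigl(e^{\frac t{1+t}(\Lambda_\kappa+\frac12\nabla_\xi^2)}(f\circ\Psi_y)\Bigr)
 \Bigl(\frac s{(1+t)^2},\frac\xi{1+t}\Bigr).
\]
Testing on product functions, we see that the $L^1$-norm of $H_\lambda(tc_1)$ is at least the
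product of the $L^1$-norms of the factors. The Euclidean factor has norm $(|t|/\Re t)^{\ell/2}$.

By \eqref{eq:Htilde} for $\RR_+$, continued analytically in $t$, the $L^1$-norm of
$e^{t\Lambda_\kappa}$ is
\[
 \operatorname*{ess\,sup}_{\sigma>0}\int_0^\infty\frac1{|t|}
 \Bigl(\frac s\sigma\Bigr)^{\frac{\kappa-1}2}
 \Bigl|e^{-\frac{s+\sigma}t}I_{\kappa-1}\Bigl(\frac{2\sqrt{s\sigma}}t\Bigr)\Bigr|\td s .
\]
Substitute $s=(\sqrt\sigma+v)^2$ and let $\sigma\to\infty$. Along rays in the right half-plane
$I_{\kappa-1}(w)\sim e^w/\sqrt{2\pi w}$. So Fatou's lemma bounds the norm from below by
\[
 (\pi|t|)^{-1/2}\int_\RR e^{-v^2\Re(1/t)}\td v=(|t|/\Re t)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The image of $L^p$}

Fix $\lambda>c(\Omega)$, $t>0$ and $1<p<\infty$. Since $\nu_\lambda$ is homogeneous, an entire
function $F$ lies in the space $\calF^{(s)}$ of the introduction if and only if
\begin{equation}\label{eq:snorm}
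 \|F\|_{(s)}:=p'^{\,r\lambda}\Bigl(\frac t{p'}\Bigr)^{r\lambda/p}
 \bigl\|z\mapsto e^{\frac s{pt}\tr(z)}F(sz)\bigr\|_{\calF_\lambda}<\infty .
\end{equation}

\begin{lemma}\label{lem:S}
Formula \eqref{eq:S} defines an injective continuous map from $L^p(\gamma_\lambda)$ to the space of
entire functions. For $\varphi\in\calP$ and $w>0$ we have
$(ST_{\sqrt w}\varphi)(z)=S\varphi(wz)$.
\end{lemma}

\begin{proof}
Continuity follows from the bound in \eqref{eq:I}. Suppose $S\varphi=0$. Apply products of
components of $\calB_\lambda$ to $\int\calI_\lambda(z,y)\varphi(y)\td\gamma_\lambda(y)=0$ and put
$z=0$. By \eqref{eq:I} this shows that $\varphi$ annihilates $\calP$, so $\varphi=0$ by Lemma
\ref{lem:Dense}.

For $\varphi\in\calP$, formula \eqref{eq:ConjU} with $a=e$ reads
\[
 \int\calI_\lambda(-x,y)\varphi(y)\td\gamma_\lambda(y)=e^{-\tr(x)}(e^{B_\lambda}\varphi)(-x).
\]
Hence $S\varphi(z)=(e^{B_\lambda}\varphi)(z/2)$, and the last claim follows from the definition of
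$T_z$.
\end{proof}

\begin{theorem}\label{thm:Image}
\begin{enumerate}
\item The inclusion $\widetilde H_\lambda(t)L^p\subseteq\calF^{(s)}$ holds for $s<s_-$ and fails
for $s>s_-$. The inclusion $\calF^{(s)}\subseteq\widetilde H_\lambda(t)L^p$ holds for $s>s_+$ and
fails for $s<s_+$.
\item If $\lambda\geq c(\Omega)+\frac12$, then they also hold for $s=s_-$ and $s=s_+$,
respectively, and
\[
 \|\widetilde H_\lambda(t)f\|_{(s_-)}\leq\|f\|_p\leq\|\widetilde H_\lambda(t)f\|_{(s_+)}
 \leq\infty,\qquad f\in L^p.
\]
The three norms are equal for $f(x)=e^{-\tr(x)/((p-1)t)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $f(x)=e^{-\tr(x)/((p-1)t)}\varphi(p'x/t)$. Then
$\|f\|_p=(t/p')^{r\lambda/p}\|\varphi\|_{L^p(\gamma_\lambda)}$. Substituting $y=p'x/t$ in
\eqref{eq:Htilde} gives
\[
 \widetilde H_\lambda(t)f(z)=p'^{\,-r\lambda}e^{-\frac1{pt}\tr(z)}
 S\varphi\Bigl(\frac{2z}{p't}\Bigr).
\]
With $w:=2s/(p't)$ we therefore have
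$\|\widetilde H_\lambda(t)f\|_{(s)}=(t/p')^{r\lambda/p}\|S\varphi(w\,\cdot)\|_{\calF_\lambda}$. The
values $s_-$ and $s_+$ correspond to $w_-=\min(1,p-1)$ and $w_+=\max(1,p-1)$. Taking $\varphi=1$
proves the statement about equality.

The first inclusion means that $S\varphi(w\,\cdot)\in\calF_\lambda$ for all
$\varphi\in L^p(\gamma_\lambda)$. If it holds, then $\varphi\mapsto S^{-1}[S\varphi(w\,\cdot)]$ is a
map $L^p(\gamma_\lambda)\to L^2(\gamma_\lambda)$ with closed graph which extends $T_{\sqrt w}$, by
Lemma \ref{lem:S}. Conversely, if $T_{\sqrt w}$ is bounded between these spaces, then
$S\varphi(w\,\cdot)=ST_{\sqrt w}\varphi$ for all $\varphi$ by continuity. In that case the inclusion
holds, and
$\|S\varphi(w\,\cdot)\|_{\calF_\lambda}=\|T_{\sqrt w}\varphi\|_{L^2(\gamma_\lambda)}$.

The second inclusion means that for each $h\in L^2(\gamma_\lambda)$ there is a
$\varphi\in L^p(\gamma_\lambda)$ with $S\varphi=Sh(\cdot/w)$. This $\varphi$ is unique because $S$
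is injective. By the same argument, the inclusion is equivalent to the boundedness of
$T_{1/\sqrt w}:L^2(\gamma_\lambda)\to L^p(\gamma_\lambda)$, and then $\varphi=T_{1/\sqrt w}h$.

Now $w\in\calE_{p,2}$ if and only if $w\leq w_-$, and $1/w\in\calE_{2,p}$ if and only if
$w\geq w_+$. So the negative statements follow from Proposition \ref{prop:Necessary}. For the
positive statements apply Theorem \ref{thm:Hyper} to $T_{\sqrt w}$ with exponents $(\min(p,2),2)$
and to $T_{1/\sqrt w}$ with exponents $(2,\max(p,2))$, and use that the norms of
$L^p(\gamma_\lambda)$ increase with $p$. For $\lambda\geq c(\Omega)+\frac12$ both operators are
contractions up to and including $w=w_\mp$, which gives the inequalities in (2).
\end{proof}

\begin{remark}
For $c(\Omega)<\lambda<c(\Omega)+\frac12$ and $p\neq2$ we have not decided the endpoint cases
$s=s_\pm$.
\end{remark}

\subsection{The Hausdorff--Young inequality}

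\begin{theorem}\label{thm:HY}
For $\lambda\in\calW_*$ and $1\leq p\leq2$ we have
$\|\calU_\lambda\|_{p\to p'}=A_p^{r\lambda}$, and the norm is attained at $\psi_e$.
\end{theorem}

\begin{proof}
Let $p>1$ and $z=i\sqrt{p-1}$. Then $z^2=1-p\in\calE_{p,p'}$, since both sides of the defining
inequality vanish. By \eqref{eq:ConjU},
\[
 \calU_\lambda(\psi_e\,\delta_{\sqrt p}f)=\psi_e\,\delta_{i\sqrt p}\,e^{pB_\lambda}f
 =\psi_e\,\delta_{\sqrt{p'}}\,T_zf,\qquad f\in\calP.
\]
Now \eqref{eq:Transfer}, Theorem \ref{thm:Hyper} and Lemma \ref{lem:Dense} give
$\|\calU_\lambda\|_{p\to p'}\leq p^{r\lambda/p}p'^{\,-r\lambda/p'}$. The case $p=1$ follows by
letting $p\downarrow1$. Equality holds at $\psi_e$ because $\calU_\lambda\psi_e=\psi_e$.
\end{proof}

\section{Example: The Lorentz cone}\label{sec:Example}

Let $V=\RR\times\RR^k$, $k\geq2$, with product $(s,v)(s',v')=(ss'+v\cdot v',sv'+s'v)$. Then
$\Omega=\{s>|v|\}$, $r=2$, $d=k-1$ and
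\[
 \calW_*=\left\{\tfrac{k-1}2\right\}\cup\left[\tfrac k2,\infty\right).
\]
For $\lambda=\frac{k-1}2$ the measure $m_\lambda$ is a multiple of $|v|^{-1}\td v$ on the light cone
$s=|v|$. Up to a rescaling, $\calU_\lambda$ is then the inversion operator of the minimal
representation of the conformal group studied by Kobayashi and Mano \cite{KM07}. Theorem
\ref{thm:HY} gives
\[
 \|\calU_{(k-1)/2}\|_{p\to p'}=A_p^{k-1},\qquad1\leq p\leq2.
\]
The constant $A_p^{2\lambda}$ is correct again from $\lambda=\frac k2$ on. In between, the estimate
for $p=1$ fails with any constant.

\begin{proposition}
Let $\frac{k-1}2<\lambda<\frac k2$. Then $\calJ_\lambda$ is unbounded on $\Omega\times\Omega$.
Consequently $\|\calU_\lambda\|_{1\to\infty}=\infty$, and
$\|H_\lambda(t)\|_{1\to\infty}>|t|^{-2\lambda}$ for some scalar $t$ with $\Re t>0$.
\end{proposition}

\begin{proof}
Put $a=\lambda-\frac k2\in(-\frac12,0)$. The gradient for the trace form is
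$\frac12(\partial_s,\nabla_v)$, so the two components of $4\calB_\lambda$ are
\begin{gather*}
 s(\partial_s^2+\nabla_v^2)+2(v\cdot\nabla_v)\partial_s+2\lambda\partial_s,\\
 v(\partial_s^2-\nabla_v^2)+2(s\partial_s+v\cdot\nabla_v+\lambda)\nabla_v .
\end{gather*}
By $K$-invariance, $\calI_\lambda((s,v),e)=f(s)+h(s)|v|^2+O(|v|^4)$ with entire functions $f$ and
$h$. The lowest order terms in $v$ of the equation in \eqref{eq:I} are
\[
 sf''+2\lambda f'+2ksh=4f,\qquad f''+4sh'+4(a+1)h=0 .
\]
For the Taylor coefficients the second equation gives
$h_{m-1}=-\frac{m(m+1)}{4(m+a)}f_{m+1}$. The first then becomes
\[
 (m+1)(m+\lambda)(m+2a)f_{m+1}=4(m+a)f_m .
\]
Hence $\calJ_\lambda(se,e)=f(-s)={}_1F_2(a;\lambda,2a;-4s)$. By the asymptotic expansion of
${}_1F_2$ \cite[Section 16.11]{NIST}, as $s\to\infty$ this equals
\[
 \frac{\Gamma(\lambda)\Gamma(2a)}{\Gamma(\lambda-a)\Gamma(a)}(4s)^{-a}(1+o(1))
 +O\bigl(s^{-a-\frac{k-1}4}\bigr).
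\]
This is unbounded, since $-\frac12<a<0$.

Finally, suppose that $\|H_\lambda(t)\|_{1\to\infty}\leq|t|^{-2\lambda}$ whenever $\Re t>0$. Then
\eqref{eq:Htilde}, continued analytically in $t$, gives
$|e^{-(\tr(x)+\tr(y))/t}\calI_\lambda(x/t^2,y)|\leq1$. Letting $t\to i$ yields
$|\calJ_\lambda|\leq1$, a contradiction.
\end{proof}

\end{document}
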